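\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage[margin=30mm]{geometry}
\renewcommand{\baselinestretch}{1.15}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cp}{\mathbin{\square}}
\newcommand{\tw}{\operatorname{\mathsf{tw}}}
\newcommand{\bn}{\operatorname{\mathsf{bn}}}
\newcommand{\wl}{\operatorname{\mathsf{wl}}}
\newcommand{\spr}{\operatorname{\mathsf{sp}}}
\newcommand{\cost}{\operatorname{\mathsf{cost}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Treewidth of Cartesian Products of Arbitrary Graphs]{Treewidth of Cartesian Products\\ of Arbitrary Graphs}
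\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the treewidth of every cartesian product and every strong product of graphs, up to a constant factor, in terms of parameters of the individual factors. The constant depends neither on the factors nor on their number. A consequence is that $\tw(G\boxtimes H)=O(\tw(G\cp H))$ for all graphs $G$ and $H$, which answers a question of Hickingbotham and Wood. For $d$ factors, the treewidth of the strong product is $O(\sqrt d)$ times that of the cartesian product, and this is best possible.
\end{abstract}

\maketitle

Treewidth measures how far a graph is from being a tree. It governs both the structure of minor-closed classes and the running time of many algorithms. Many of the standard graphs of large treewidth, including grids, tori, hypercubes and rook's graphs, are cartesian products of much simpler graphs.

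It is therefore natural to ask how the treewidth of a product is determined by its factors. Wood \cite{Wood} proved that $\tw(G\cp H)\geq k(n-2k+2)-1$ whenever $G$ and $H$ are $k$-connected and have at least $n$ vertices. Following work in \cite{KOY,HW}, Kaul \cite{Kaul} proved that $\tw(G\cp H)+1\geq\frac12(\tw(G)+1)(\tw(H)+1)$ for all $G$ and $H$; see \cite{CK,GMOO,Lucena} for particular products. These general results are lower bounds, and they can be far from the truth. To our knowledge, no formula for all pairs of factors was known, even up to a constant factor. Indeed, Hickingbotham and Wood \cite{HW} asked whether $\tw(G\boxtimes H)=O(\tw(G\cp H))$, a question repeated in \cite{Kaul}. This paper gives such a formula for any number of factors, and answers their question. We begin with the definitions.

Graphs are finite and non-empty. The \emph{cartesian product} $G_1\cp\cdots\cp G_d$ and the \emph{strong product} $G_1\boxtimes\cdots\boxtimes G_d$ both have vertex set $V(G_1)\times\dots\times V(G_d)$. Distinct vertices are adjacent in the strong product if they are equal or adjacent in every coordinate. They are adjacent in the cartesian product if, in addition, they differ in only one coordinate.

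For $U\subseteq V(G)$, let $N(U)$ be the set of vertices outside $U$ with a neighbour in $U$, and let $N[U]:=U\cup N(U)$. A \emph{separation} of $G$ is a pair $(X,Y)$ with $X\cup Y=V(G)$ and no edge between $X\setminus Y$ and $Y\setminus X$. Its \emph{order} is $|X\cap Y|$. For example, $(N[U],V(G)\setminus U)$ is a separation of order $|N(U)|$.

A \emph{tree decomposition} of $G$ assigns a set of vertices, called a \emph{bag}, to each node of a tree, so that each edge lies within a bag, and the bags containing any given vertex form a non-empty subtree. Let $\bn(G)$ be the least possible size of a largest bag. The \emph{treewidth} of $G$ is $\tw(G):=\bn(G)-1$. A \emph{bramble} is a family of connected subgraphs, any two of which intersect or are joined by an edge. Its \emph{order} is the least size of a \emph{hitting set}, that is, a set of vertices meeting every member. We use two classical results.

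\begin{theorem}[\cite{ST}]\label{thm:duality}
The maximum order of a bramble in $G$ equals $\bn(G)$.
\end{theorem}

\begin{theorem}[\cite{RS2}]\label{thm:separator}
For each $A\subseteq V(G)$ there is a separation $(X,Y)$ of order at most $\bn(G)$ such that each of $X\setminus Y$ and $Y\setminus X$ contains at most $\frac23|A|$ vertices of $A$.
\end{theorem}

For $\lambda\geq1$, a set $A\subseteq V(G)$ is \emph{$\lambda$-well-linked} if
\[
\min\{|A\cap X|,|A\cap Y|\}\leq\lambda|X\cap Y|
\]
for every separation $(X,Y)$ of $G$. This notion is standard \cite{Reed,CKS}, although it is usually indexed by $1/\lambda$. Let $\wl_\lambda(G)$ be the maximum size of a $\lambda$-well-linked set in $G$, and define
\[
\Phi(G_1,\dots,G_d):=\max_{\lambda\in\{1,2,\dots\}}\ \frac{\wl_\lambda(G_1)\cdots\wl_\lambda(G_d)}{\lambda}.
\]
Our first theorem determines the treewidth of all strong products, and of all cartesian products with a bounded number of factors.

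\begin{theorem}\label{thm:strong}
For all graphs $G_1,\dots,G_d$, with $\Phi:=\Phi(G_1,\dots,G_d)$,
\[
\frac{\Phi}{9}\leq\bn(G_1\boxtimes\cdots\boxtimes G_d)\leq36\,\Phi
\qquad\text{and}\qquad
\frac{\Phi}{135\sqrt d}\leq\bn(G_1\cp\cdots\cp G_d)\leq36\,\Phi.
\]
In particular, $\bn(G_1\boxtimes\cdots\boxtimes G_d)\leq4860\sqrt d\,\bn(G_1\cp\cdots\cp G_d)$.
\end{theorem}

The case $d=2$ answers the question of Hickingbotham and Wood. It also implies that the treewidth of $G\cp H$ is determined by the products of $G$ and of $H$ with paths. Here $P_n$ is the $n$-vertex path, and all implied constants in this paper are absolute.

\begin{corollary}\label{cor:paths}
For all graphs $G$ and $H$,
\[
\bn(G\cp H)=\Theta\Bigl(\max_{n\geq1}\ \frac{\bn(G\cp P_n)\,\bn(H\cp P_n)}{n}\Bigr).
\]
\end{corollary}

The term $n=1$ is Kaul's bound, up to a constant factor.

We show later that both ends of the range for cartesian products in Theorem~\ref{thm:strong} occur. So a formula that is uniform in $d$ needs more information about the factors. A \emph{layout} of $G$ is a pair of functions $f:V(G)\to[0,1]$ and $\ell:V(G)\to[0,\infty)$ such that
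\[
|f(u)-f(v)|\leq\ell(u)+\ell(v)\qquad\text{for every edge }uv.
\]
Think of $v$ as an interval with centre $f(v)$ and radius $\ell(v)$, where adjacent vertices have intersecting intervals. Fix a non-empty set $A\subseteq V(G)$ and a real number $\lambda\geq1$. Each vertex of $A$ is allowed radius $1/\lambda$ free of charge, and all further radius is paid for. Precisely, the \emph{excess} of $v$ is
\[
\xi(v):=\begin{cases}\max\{0,\lambda\ell(v)-1\}&\text{if }v\in A,\\ \lambda\ell(v)&\text{if }v\notin A,\end{cases}
\]
and the \emph{price} of the layout is $J:=\frac1{|A|}\sum_{v\in V(G)}\xi(v)$. Let $\Var_Af$ be the variance of $f$ at a uniformly random vertex of $A$. The \emph{spread} of $A$ is
\[
\spr_\lambda(G,A):=\sup\,(\Var_Af-J),
\]
taken over all layouts of $G$. It lies in $[0,\frac14]$ and is non-increasing in $\lambda$. It is a relative of the spread constant of Alon, Boppana and Spencer \cite{ABS} and of the constant $\lambda_\infty$ of Bobkov, Houdr\'e and Tetali \cite{BHT}. Define
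\[
\Psi(G_1,\dots,G_d):=\sup\Bigl\{\frac{|A_1|\cdots|A_d|}{\lambda}:\ \lambda\geq1,\ \ \emptyset\neq A_i\subseteq V(G_i),\ \ \sum_{i=1}^d\spr_\lambda(G_i,A_i)\leq\frac19\Bigr\}.
\]
The following is our main result.

\begin{theorem}\label{thm:cartesian}
For all graphs $G_1,\dots,G_d$, with $\Psi:=\Psi(G_1,\dots,G_d)$,
\[
\frac{\Psi}{9}\leq\bn(G_1\cp\cdots\cp G_d)\leq2\cdot10^8\,\Psi.
\]
\end{theorem}

The closest earlier result is due to Benjamini, Schramm and Tim\'ar \cite[Theorem~3.1]{BST}, who estimated the smallest balanced separator of the whole graph $G\cp H$. As they point out, this gives no upper bound for subgraphs that are not products. Treewidth depends on all subgraphs, and the upper bounds are the main content of Theorems~\ref{thm:strong} and~\ref{thm:cartesian}. They show that a product set always certifies the treewidth, up to a constant factor.

We prove the lower bounds first. The induction in the next lemma adapts the tensorisation method of Bobkov \cite{Bobkov} and of Bobkov and Houdr\'e \cite{BH}.

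\begin{lemma}\label{lem:tensor}
Let $\lambda\geq1$, let $\emptyset\neq A_i\subseteq V(G_i)$ for each $i$, and let $A:=A_1\times\dots\times A_d$.
\begin{enumerate}
\item[(a)] If $\sum_i\spr_\lambda(G_i,A_i)\leq\frac19$, then $\bn(G_1\cp\cdots\cp G_d)\geq|A|/(9\lambda)$.
\item[(b)] If each $A_i$ is $\lambda$-well-linked, then $\bn(G_1\boxtimes\cdots\boxtimes G_d)\geq|A|/(9\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be the product in question. For $U\subseteq V(G)$, put $p:=|U\cap A|/|A|$. We claim that
\begin{align}
\lambda|N(U)|/|A|&\geq p(1-p)-\textstyle\sum_i\spr_\lambda(G_i,A_i)&&\text{in every cartesian product,}\label{eq:isoC}\\
2\lambda|N(U)|/|A|&\geq p(1-p)&&\text{in case (b).}\label{eq:isoS}
\end{align}
In both cases it follows that $|N(U)|\geq|A|/(9\lambda)$ whenever $\frac13\leq p\leq\frac23$. Take $(X,Y)$ from Theorem~\ref{thm:separator}. Either $|X\cap Y|\geq|A|/3$, or one of $X\setminus Y$ and $Y\setminus X$ is a set $U$ with $\frac13\leq p\leq\frac23$ and $N(U)\subseteq X\cap Y$. So the lemma follows from the claim.

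We use induction on $d$. For $d=0$ the product is a single vertex and $p\in\{0,1\}$. For $d\geq1$, let $H$ be the product of $G_2,\dots,G_d$, and let $A':=A_2\times\dots\times A_d$. For $v\in V(G_1)$, let $U_v:=\{y:(v,y)\in U\}$ and
\[
f(v):=\frac{|U_v\cap A'|}{|A'|},\qquad
\ell(v):=\max_{u\in N[\{v\}]}f(u)-f(v),\qquad
b(v):=\frac{|\{y:(v,y)\in N(U)\}|}{|A'|}.
\]
Then $(f,\ell)$ is a layout of $G_1$, and $|N(U)|/|A|=\sum_vb(v)/|A_1|$. Averaging over $A_1$, we have $\E f=p$ and $\E f(1-f)=p(1-p)-\Var_{A_1}f$. Given $v$, let $u$ attain the maximum in the definition of $\ell(v)$.

In the cartesian product, $(v,y)\in N(U)$ if $y\in U_u\setminus U_v$ or $y\in N_H(U_v)$. Put $\delta:=\sum_{i\geq2}\spr_\lambda(G_i,A_i)$. By induction,
\[
\lambda b(v)\geq\max\{\lambda\ell(v),\ f(v)(1-f(v))-\delta\}.
\]
This is at least $f(v)(1-f(v))-\delta+\xi(v)$ for $v\in A_1$, and at least $\xi(v)$ for $v\notin A_1$. Summing over $v$ gives $\lambda|N(U)|/|A|\geq p(1-p)-\delta-(\Var_{A_1}f-J)$, which proves \eqref{eq:isoC}.

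In the strong product, let $U^*:=U_u\cup U_v$ and $q:=|U^*\cap A'|/|A'|\geq f(v)+\ell(v)$. Now $(v,y)\in N(U)$ for every $y$ in the disjoint sets $U^*\setminus U_v$ and $N_H(U^*)$. The function $q\mapsto q+q(1-q)/(2\lambda)$ has derivative at least $\frac12$ on $[0,1]$. So by induction,
\[
b(v)\geq q-f(v)+\frac{q(1-q)}{2\lambda}\geq\frac{\ell(v)}2+\frac{f(v)(1-f(v))}{2\lambda}.
\]
Let $p_s$ be the proportion of $A_1$ on which $f>s$, and let $m$ be a median of $f$ on $A_1$. Since $A_1$ is $\lambda$-well-linked,
\[
\frac{\lambda}{|A_1|}\sum_v\ell(v)=\frac{\lambda}{|A_1|}\int_0^1|N(\{f>s\})|\,ds\geq\int_0^1\min\{p_s,1-p_s\}\,ds=\E|f-m|\geq\Var_{A_1}f.
\]
Summing the bound on $b(v)$ now gives \eqref{eq:isoS}.
\end{proof}

We shall twice use the following observation. Suppose that real functions $g$ and $L\geq0$ on the vertices of a graph satisfy $|g(u)-g(v)|\leq L(u)+L(v)$ for each edge $uv$. Then for each real $s$,
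\begin{equation}\label{eq:level}
X_s:=\{v:g(v)-L(v)\leq s\}\quad\text{and}\quad Y_s:=\{v:g(v)+L(v)\geq s\}
\end{equation}
form a separation, and $X_s\cap Y_s=\{v:|g(v)-s|\leq L(v)\}$.

\begin{lemma}\label{lem:mixed}
If $A_i$ is a non-empty $\lambda_i$-well-linked set in $G_i$ for each $i$, then
\[
\bn(G_1\cp\cdots\cp G_d)\geq\frac{|A_1|\cdots|A_d|}{135\sqrt{\lambda_1^2+\dots+\lambda_d^2}}.
\]
\end{lemma}

\begin{proof}
We show that if $A$ is $\lambda$-well-linked in $G$, and $\Lambda=K\lambda$ with $K\geq8$, then $\spr_\Lambda(G,A)\leq24/K^2$. For $\Lambda:=15(\sum_i\lambda_i^2)^{1/2}$ this gives $\sum_i\spr_\Lambda(G_i,A_i)\leq\frac{24}{225}<\frac19$, and the result follows from Lemma~\ref{lem:tensor}(a).

Let $(f,\ell)$ be a layout, with excess $\xi$ and price $J$ relative to $A$ and $\Lambda$. Let $m$ be a median of $f$ on $A$, and let $\tau^2$ be the average of $(f-m)^2$ over $A$, where $\tau\geq0$. Apply \eqref{eq:level} to $f$ and $\ell$. For $s>m$, the number of vertices in $A$ with $f\geq s$ is at most $\min\{|A\cap X_s|,|A\cap Y_s|\}\leq\lambda|X_s\cap Y_s|$. The symmetric statement holds for $s<m$. Hence
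\[
|A|\,\tau^2\leq\lambda\int_0^12|s-m|\,|X_s\cap Y_s|\,ds=\lambda\sum_v\int_{I(v)}2|s-m|\,ds,
\]
where $I(v):=[f(v)-\ell(v),f(v)+\ell(v)]\cap[0,1]$. The last integral is at most $\frac4\Lambda\xi(v)$ if $v\notin A$. If $v\in A$, then treating the points within $1/\Lambda$ of $f(v)$ separately shows that it is at most $\frac4\Lambda(|f(v)-m|+\frac1\Lambda+\xi(v))$. Therefore
\[
\tau^2\leq\frac4K\Bigl(\tau+\frac1K+J\Bigr)\leq\frac{\tau^2}2+\frac{12}{K^2}+\frac J2,
\]
and $\Var_Af-J\leq\tau^2-J\leq24/K^2$.
\end{proof}

We turn to the upper bounds. Here we must find well-linked sets in the factors without losing a constant factor in their sizes, since such a loss would be raised to the power $d$. The next lemma does this by the uncrossing argument familiar from the matroid of a tangle \cite{RS10}.

\begin{lemma}\label{lem:uncross}
Let $\lambda$ and $m$ be positive integers, and let $\nu$ be a probability measure on $V(G)$. Call $D\subseteq V(G)$ \emph{big} if $\nu(D)\geq\frac23$. Suppose that
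\begin{enumerate}
\item[(i)] $\min\{\nu(X),\nu(Y)\}\leq\frac16$ for every separation $(X,Y)$ of order at most $m/\lambda$, and
\item[(ii)] $|D|+\lambda|N(D)|\geq m$ for every big set $D$.
\end{enumerate}
Then $G$ has a $\lambda$-well-linked set $A$ of size $m$ such that $|A\setminus D|\leq\lambda|N(D)|$ for every big set $D$.
\end{lemma}

\begin{proof}
Let $A$ be maximal such that $|A|\leq m$ and $|A\setminus D|\leq\lambda|N(D)|$ for every big $D$. Call a big set \emph{tight} if equality holds. For example, $V(G)$ is tight. If $D$ is tight, then $|N(D)|\leq m/\lambda$, so (i) applied to $(N[D],V(G)\setminus D)$ gives $\nu(D)\geq\frac56$. Hence if $D$ and $D'$ are tight, then $D\cap D'$ and $D\cup D'$ are big. The function $D\mapsto\lambda|N(D)|-|A\setminus D|$ is submodular, and is non-negative on big sets, so $D\cap D'$ is tight. Thus the intersection $D_0$ of all the tight sets is tight.

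Suppose that $|A|<m$. Since $\lambda$ is an integer, any vertex of $D_0\setminus A$ could be added to $A$. So $D_0\subseteq A$, and $|A|=|D_0|+\lambda|N(D_0)|\geq m$ by (ii). This contradiction shows that $|A|=m$.

Let $(X,Y)$ be a separation. If $\lambda|X\cap Y|>m$, then the well-linkedness inequality is trivial. Otherwise, by (i) we may assume that $D:=X\setminus Y$ is big. Then $|A\cap Y|=|A\setminus D|\leq\lambda|N(D)|\leq\lambda|X\cap Y|$.
\end{proof}

Now let $G$ be the cartesian or strong product of $G_1,\dots,G_d$, and let $w:=\bn(G)$. By Theorem~\ref{thm:duality}, $G$ has a bramble with a minimum hitting set $W$ of size $w$. As is well known \cite{Reed}, $W$ is $1$-well-linked. Indeed, given a separation $(X,Y)$, the members of the bramble that avoid $X\cap Y$ all lie on one side, say in $X\setminus Y$. Then $(W\setminus Y)\cup(X\cap Y)$ is a hitting set, so $|W\cap Y|\leq|X\cap Y|$.

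A \emph{box} is a set $C=C_1\times\dots\times C_d$ with $C_i\subseteq V(G_i)$. It is \emph{heavy} if $|W\cap C|\geq w/2$. For real $\mu\geq0$, let
\[
\cost_\mu(C):=\prod_{i=1}^d\bigl(|C_i|+\mu|N(C_i)|\bigr).
\]
The key step is to choose a heavy box that is extremal for this cost.

\begin{lemma}\label{lem:box}
Let $0<\eps\leq\frac1{18}$. There are a positive integer $\lambda$, a heavy box $C=C_1\times\dots\times C_d$, and $\lambda$-well-linked sets $A_i\supseteq C_i$ in $G_i$, such that with $A:=A_1\times\dots\times A_d$:
\begin{enumerate}
\item[(a)] $\cost_\mu(C')>\eps\mu w/2$ for every heavy box $C'$ and every real $\mu\in[0,\lambda]$;
\item[(b)] $|W\setminus C|\leq\eps w$, and every separation $(X,Y)$ of $G[C]$ satisfies
\[
\min\{|W\cap X|,|W\cap Y|\}\leq|X\cap Y|+\eps w;
\]
\item[(c)] $|A_i\setminus D|\leq\lambda|N(D)|$ whenever $D\subseteq V(G_i)$ contains the $i$-th coordinate of at least $\frac23w$ vertices of $W$;
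\item[(d)] $|A_i\setminus C_i|=\lambda|N(C_i)|$ for each $i$, and $\eps\lambda w/2<|A|\leq\eps\lambda w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda$ be the least positive integer such that some heavy box has $\cost_\lambda$ at most $\eps\lambda w$. It exists because $\cost_\mu(V(G))=|V(G)|$ for all $\mu$. Let $C$ be a heavy box minimising $\cost_\lambda(C)$.

Every heavy box $C'$ satisfies $\cost_\mu(C')\geq|C'|\geq w/2$. So $\lambda\geq2$, and (a) holds for $\mu\leq1$. If $1\leq\mu\leq\lambda$, then $j:=\min\{\lfloor\mu\rfloor,\lambda-1\}\geq\mu/2$, and $\cost_\mu(C')\geq\cost_j(C')>\eps jw$ by the choice of $\lambda$. This proves (a).

We have $N[C]\subseteq N[C_1]\times\dots\times N[C_d]$. Since $\cost_\mu(C)$ is a polynomial in $\mu$ with non-negative coefficients,
\[
|N(C)|\leq\cost_1(C)-\cost_0(C)\leq\cost_\lambda(C)/\lambda\leq\eps w.
\]
Since $W$ is $1$-well-linked and $C$ is heavy, the separation $(N[C],V(G)\setminus C)$ shows that $|W\setminus C|\leq\eps w$. If $(X,Y)$ is a separation of $G[C]$, then $(X\cup N(C),\,Y\cup(V(G)\setminus C))$ is a separation of $G$ of order $|X\cap Y|+|N(C)|$. This proves (b).

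Fix $i$. Let $m_i:=|C_i|+\lambda|N(C_i)|$, and let $\nu_i$ be the distribution of the $i$-th coordinate of a uniformly random vertex of $W$. We check the hypotheses of Lemma~\ref{lem:uncross}. If $(X,Y)$ is a separation of $G_i$ of order at most $m_i/\lambda$, then $\{x\in C:x_i\in X\}$ and $\{x\in C:x_i\in Y\}$ form a separation of $G[C]$ of order at most
\[
\frac{m_i}{\lambda}\prod_{k\neq i}|C_k|\leq\frac{\cost_\lambda(C)}{\lambda}\leq\eps w.
\]
By (b), $\min\{\nu_i(X),\nu_i(Y)\}\leq3\eps\leq\frac16$, which is (i). If $\nu_i(D)\geq\frac23$, then replacing $C_i$ by $D$ gives a box with at least $(\frac23-\eps)w$ vertices of $W$. This box is heavy, so $|D|+\lambda|N(D)|\geq m_i$ by the choice of $C$, which is (ii).

Lemma~\ref{lem:uncross} gives a $\lambda$-well-linked set $A_i$ of size $m_i$ satisfying (c). Taking $D=C_i$ in (c) gives $|A_i\setminus C_i|\leq\lambda|N(C_i)|$. Since $|A_i|=m_i$, equality holds and $C_i\subseteq A_i$. Finally $|A|=\cost_\lambda(C)$, so (d) follows from (a) and the choice of $\lambda$.
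\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
The lower bounds follow from Lemmas~\ref{lem:tensor}(b) and~\ref{lem:mixed}. For either product, Lemma~\ref{lem:box} with $\eps=\frac1{18}$ gives $\Phi\geq|A|/\lambda>w/36$.
\end{proof}

For Theorem~\ref{thm:cartesian} we show that the sets from Lemma~\ref{lem:box} have small total spread. If they do not, then the layouts of the factors map the box into Euclidean space with large variance. Cutting along random hyperplanes, as in separator algorithms such as \cite{FHL}, shows that most of $W$ is mapped into a small ball. A cube around this ball then yields a heavy box whose cost is too low.

\begin{proof}[Proof of Theorem~\ref{thm:cartesian}]
The lower bound is Lemma~\ref{lem:tensor}(a). For the upper bound, apply Lemma~\ref{lem:box} to the cartesian product with $\eps:=1/4000$. Let $K:=20000$ and $\Lambda:=K\lambda$. Below, (a)--(d) refer to that lemma. By (d),
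\begin{equation}\label{eq:volume}
\frac{\eps w}{2K}<\frac{|A|}{\Lambda}\leq\frac{\eps w}{K}.
\end{equation}
Since $2K/\eps<2\cdot10^8$, it suffices to prove that $\sum_i\spr_\Lambda(G_i,A_i)\leq\frac19$.

Suppose not. Then there are layouts $(f_i,\ell_i)$ of $G_i$, with excess $\xi_i$ and price $J_i$ relative to $A_i$ and $\Lambda$, such that $J_i\leq\Var_{A_i}f_i$ for each $i$, and the sum of the variances exceeds $\frac19$. Each variance is at most $\frac14$. So after replacing some of the layouts by the zero layout, we may assume that
\begin{equation}\label{eq:layouts}
\frac19<\sum_i\Var_{A_i}f_i\leq\frac12\qquad\text{and}\qquad\sum_iJ_i\leq\frac12.
\end{equation}
Unless stated otherwise, $\Prob$ and $\E$ refer to a uniformly random $x\in A$. Its coordinates are independent, and $\E\,\xi_i(x_i)\leq J_i$. Note that $\ell_i(x_i)\leq(1+\xi_i(x_i))/\Lambda$ for all $x\in A$.

\medskip\noindent\textbf{Claim.}
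\emph{There are $c\in[0,1]^d$, $R>0$ and $W_0\subseteq W\cap C$ such that $|W_0|\geq\frac34w$, every $x\in W_0$ satisfies $|f_i(x_i)-c_i|\leq R$ for all $i$, and}
\[
R(1+Q)\leq\frac1{500},\qquad\text{\emph{where}}\quad Q:=\sum_i\E\min\Bigl\{1,\frac{(f_i(x_i)-c_i)^2}{R^2}\Bigr\}.
\]

To prove the claim, let $W':=W\cap C$ and $F(x):=(f_1(x_1),\dots,f_d(x_d))$, and let $\|\cdot\|$ be the Euclidean norm. Let $r\geq0$ be least such that, for some $c\in F(W')$, the set $W_0:=\{x\in W':\|F(x)-c\|\leq r\}$ has size at least $\frac34w$. Fix such a $c$. If $r=0$, then any sufficiently small $R$ works, since $Q\leq d$. So assume that $r>0$, and let $R:=7r$.

Call $(x,z)\in W_0\times W'$ a \emph{far pair} if $\|F(x)-F(z)\|\geq r$. By the minimality of $r$, for each $x\in W_0$, fewer than $\frac34w$ vertices $z\in W'$ have $\|F(x)-F(z)\|<r$. Since $|W'|\geq(1-\eps)w$, there are at least $\frac34w\cdot\frac15w$ far pairs.

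For $p\in\mathbb{R}^d$ and $\sigma\in\{-1,1\}^d$, define
\[
\rho(p):=\max\{0,R-\|p-c\|\},\qquad h_\sigma(p):=\langle\sigma,p-c\rangle,
\]
and let $\rho_\sigma(p)$ be the median of the three numbers $-\rho(p)$, $h_\sigma(p)$ and $\rho(p)$. Each of the functions $\rho$ and $\rho_\sigma$ takes values in $[-R,R]$, vanishes when $\|p-c\|\geq R$, and changes by at most $a$ when one coordinate of $p$ changes by $a$.

Let $\sigma$ be uniformly random. We show that every far pair $(x,z)$ satisfies
\begin{equation}\label{eq:far}
|\rho(F(x))-\rho(F(z))|+\E_\sigma|\rho_\sigma(F(x))-\rho_\sigma(F(z))|\geq r/4.
\end{equation}
If $\|F(z)-c\|>2r$, then the first term is at least $r$. Otherwise $\rho\geq5r$ at both $F(x)$ and $F(z)$. At these two points,
\[
|\rho_\sigma-h_\sigma|\leq\max\{0,|h_\sigma|-5r\}\leq h_\sigma^2/(20r),
\]
and $\E_\sigma h_\sigma^2$ is at most $r^2$ and $4r^2$ respectively. Khintchine's inequality, in the form $\E_\sigma|\langle\sigma,p\rangle|\geq\|p\|/\sqrt3$, gives $\E_\sigma|h_\sigma(F(x))-h_\sigma(F(z))|\geq r/2$. So the second term in \eqref{eq:far} is at least $r/2-5r^2/(20r)=r/4$.

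Sum \eqref{eq:far} over the far pairs. It follows that for $g=\rho\circ F$, or for $g=\rho_\sigma\circ F$ with some $\sigma$,
\begin{equation}\label{eq:pairs}
\sum_{x,z\in W'}|g(x)-g(z)|\geq\frac12\cdot\frac r4\cdot\frac{3w^2}{20}\geq\frac{Rw^2}{400}.
\end{equation}
We now bound this sum from above. Define
\begin{align*}
Z_i&:=\Bigl\{x\in A:\sum_{k\neq i}(f_k(x_k)-c_k)^2\leq R^2\Bigr\},\\
Z&:=\Bigl\{x\in A:\sum_k\min\{1,(f_k(x_k)-c_k)^2/R^2\}\leq2\Bigr\},\\
L(x)&:=\frac1\Lambda\Bigl(\mathbf 1_Z(x)+\sum_i\xi_i(x_i)\mathbf 1_{Z_i}(x)\Bigr).
\end{align*}
Note that $Z_i\subseteq Z$, and that membership of $Z_i$ does not depend on $x_i$. Let $xz$ be an edge of $G[C]$. Since $G$ is the cartesian product, $x$ and $z$ differ in a single coordinate $i$. Either $x,z\notin Z_i$ and $g(x)=g(z)=0$, or $x,z\in Z_i$ and $|g(x)-g(z)|\leq\ell_i(x_i)+\ell_i(z_i)$. In both cases $|g(x)-g(z)|\leq L(x)+L(z)$.

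Since $e^{-y}\leq1-y/2$ on $[0,1]$, Markov's inequality and independence give $\Prob(Z)\leq e^{2-Q/2}$. By independence again, and by \eqref{eq:volume} and \eqref{eq:layouts},
\[
\sum_{x\in C}L(x)\leq\frac{|A|}\Lambda\Bigl(1+\sum_iJ_i\Bigr)\Prob(Z)\leq\frac{12\eps w}K\,e^{-Q/2}.
\]
Apply \eqref{eq:level} to $g$ and $L$ in $G[C]$. By (b), the number of ordered pairs $x,z\in W'$ with $g(x)\leq s<g(z)$ is at most $w(|X_s\cap Y_s|+\eps w)$. Integrating over $s\in[-R,R]$,
\[
\sum_{x,z\in W'}|g(x)-g(z)|\leq4w\sum_{x\in C}L(x)+4\eps Rw^2\leq\frac{48\eps w^2}K\,e^{-Q/2}+\frac{Rw^2}{1000}.
\]
With \eqref{eq:pairs}, this gives $R\leq8e^{-Q/2}/K$. Hence $R(1+Q)\leq16/K\leq\frac1{500}$, and the claim is proved.

\medskip
Next we choose the size of the cube. For $v\in V(G_i)$, let $g_i(v):=|f_i(v)-c_i|$. Let
\[
q_i(s):=\Prob(g_i(x_i)\geq s)\qquad\text{and}\qquad q(s):=\sum_iq_i(s).
\]
The function $s\,q(s)$ is upper semicontinuous, so it attains its maximum on $[R,1]$ at some point $t$. By \eqref{eq:layouts},
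\[
\frac19<\sum_i\E\,g_i(x_i)^2=\int_0^12s\,q(s)\,ds\leq R^2Q+2t\,q(t).
\]
By the claim, $t\,q(t)\geq\frac1{20}$. Also $q(t)\leq Q$ and $RQ\leq\frac1{500}$, so $t\geq25R$. In particular $t/4\in[R,1]$. Writing $\bar q:=q(t)$, we have
\begin{equation}\label{eq:t}
\bar q\geq\frac1{20t}\geq\frac1{20}\qquad\text{and}\qquad q(t/4)\leq4\bar q.
\end{equation}

We now discard the vertices of $W_0$ that have a large radius in some coordinate. For $x\in A$, let $M(x):=(1+\sum_i\xi_i(x_i))/\Lambda$, so that $\ell_i(x_i)\leq M(x)$ for all $i$. Let $B:=\{x\in A:g_i(x_i)<t\text{ for all }i\}$, which contains $W_0$. We have $\Prob(B)\leq e^{-\bar q}$, and $\prod_{k\neq i}(1-q_k(t))\leq e^{1-\bar q}$ for each $i$. Using $e^{-\bar q}\leq1/\bar q\leq20t$,
\[
\sum_{x\in B}M(x)\leq\frac{|A|}\Lambda\Bigl(e^{-\bar q}+e^{1-\bar q}\sum_iJ_i\Bigr)\leq\frac{60\,t\,\eps w}K.
\]
So at most $240\eps w/K<w/12$ vertices of $B$ have $M(x)\geq t/4$. Hence
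\[
W_1:=\{x\in W_0:M(x)<t/4\}
\]
has size at least $\frac23w$. Since $W_1\neq\emptyset$, we also learn that $1/\Lambda<t/4$.

For $s\in[t/2,t]$, let $S_i(s):=\{v\in V(G_i):g_i(v)+\ell_i(v)<s\}$. This set contains $x_i$ for every $x\in W_1$. If $v\in N(S_i(s))$, then
\[
g_i(v)-\ell_i(v)<s\leq g_i(v)+\ell_i(v).
\]
For a given $v$, the set of such $s\in[t/2,t]$ has measure at most $2\ell_i(v)$. If $v\in A_i$ and $g_i(v)<t/4$, then its measure is at most $\max\{0,\ell_i(v)-t/4\}\leq\xi_i(v)/\Lambda$. Therefore
\[
\int_{t/2}^t|N(S_i(s))|\,ds\leq\frac{2|A_i|}\Lambda\bigl(q_i(t/4)+J_i\bigr).
\]
Let $S_i$ be a set $S_i(s)$ with $|N(S_i(s))|$ minimum, and let $b_i:=|N(S_i)|/|A_i|$. By \eqref{eq:layouts} and \eqref{eq:t},
\begin{equation}\label{eq:b}
\sum_ib_i\leq\frac4{t\Lambda}\Bigl(4\bar q+\frac12\Bigr)\leq\frac{56\,\bar q}{t\Lambda}.
\end{equation}
No vertex with $g_i(v)\geq t$ is in $S_i$. Since $|W_1|\geq\frac23w$, property (c) applies to $S_i$, and
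\[
q_i(t)\leq|A_i\setminus S_i|/|A_i|\leq\lambda b_i.
\]
Summing over $i$ and using \eqref{eq:b} gives $tK\leq56$. Thus $\mu:=t\Lambda/224$ is at most $\lambda/4$, and $\mu\sum_ib_i\leq\bar q/4$.

Finally, let $C_i':=C_i\cap S_i$. The box $C':=C_1'\times\dots\times C_d'$ contains $W_1$, so it is heavy. Since $N(C_i')\subseteq N(C_i)\cup N(S_i)$, property (d) gives
\begin{align*}
|C_i'|+\mu|N(C_i')|&\leq|C_i\cap S_i|+\tfrac14|A_i\setminus C_i|+\mu b_i|A_i|\\
&\leq|A_i|-\tfrac34|A_i\setminus S_i|+\mu b_i|A_i|\\
&\leq|A_i|\bigl(1-\tfrac34q_i(t)+\mu b_i\bigr).
\end{align*}
Multiplying over $i$, and using (d) and \eqref{eq:t},
\[
\cost_\mu(C')\leq|A|\,e^{-\bar q/2}\leq\frac{2|A|}{\bar q}\leq40\,t\,\eps\lambda w=\frac{8960}K\,\eps\mu w<\frac{\eps\mu w}2.
\]
This contradicts (a), and completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:paths}]
By Theorem~\ref{thm:strong}, it suffices to show that $\Phi(G,P_n)=\Theta(\wl_n(G))$ for every graph $G$. The set $V(P_n)$ is $n$-well-linked, so $\Phi(G,P_n)\geq\wl_n(G)$.

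Conversely, separating a path at a median vertex of a given set shows that $\wl_\lambda(P_n)\leq\min\{n,2\lambda\}$. So each term of $\Phi(G,P_n)$ with $\lambda\leq n$ is at most $2\wl_n(G)$. For $\lambda>n$, let $\nu$ be the uniform measure on a largest $\lambda$-well-linked set in $G$, and let $m:=\lfloor n\wl_\lambda(G)/(6\lambda)\rfloor$. If $m\geq1$, then Lemma~\ref{lem:uncross} applies with $n$ in place of $\lambda$. Thus $\wl_n(G)\geq\max\{1,m\}\geq n\wl_\lambda(G)/(12\lambda)$. So each term with $\lambda>n$ is at most $12\wl_n(G)$.
\end{proof}

We now evaluate the formula in Theorem~\ref{thm:cartesian} for products of trees. This will also show that the dependence on $d$ in Theorem~\ref{thm:strong} is tight.

\begin{corollary}\label{cor:trees}
For $i\in\{1,\dots,d\}$, let $T_i$ be a tree with $n_i$ vertices, and let $\Delta_i^2$ be the average of $\dist(u,v)^2$ over all ordered pairs of its vertices. Then
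\[
\bn(T_1\cp\cdots\cp T_d)=\Theta\Biggl(\frac{n_1\cdots n_d}{\max_in_i+\sqrt{\Delta_1^2+\dots+\Delta_d^2}}\Biggr).
\]
\end{corollary}

\begin{proof}
Let $n:=\max_in_i$ and $\Delta:=(\sum_i\Delta_i^2)^{1/2}$. For the lower bound, take $A_i:=V(T_i)$ and $\lambda:=n+12\Delta$. Consider a layout of $T_i$ with price $J\leq\frac14$; the others do not affect the spread. Summing along the path between distinct vertices $u$ and $v$ gives $|f(u)-f(v)|\leq2(2\dist(u,v)+n_iJ)/\lambda$. The variance is half the average of $(f(u)-f(v))^2$, so
\[
\Var_{A_i}f\leq(16\Delta_i^2+4n_i^2J^2)/\lambda^2\leq16\Delta_i^2/\lambda^2+J.
\]
Hence the total spread is at most $\frac19$, and $\Psi\geq n_1\cdots n_d/\lambda$.

For the upper bound, consider any $\lambda$ and $A_1,\dots,A_d$ allowed in the definition of $\Psi$. Let $a_i:=|A_i|/n_i$, $s:=\sum_i(1-a_i)$ and $\Lambda:=\max\{\lambda,n\}$.

Fix $i$, and choose $z$ so that each component of $T_i-z$ has at most $n_i/2$ vertices. Let $g(v):=\pm\dist(z,v)$, with an independent random sign for each component. Considering pairs not in a common component shows that the expected variance of $g$ on $V(T_i)$ is at least half the average of $\dist(z,v)^2$, and so at least $\Delta_i^2/8$. Fix signs for which the variance is at least $\Delta_i^2/8$.

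Obtain $g'$ from $g$ by making the increment zero on each edge with no end in $A_i$, and keeping all other increments. There are at most $(1-a_i)n$ such edges, so each $(g(u)-g(v))^2$ decreases by at most $2(1-a_i)n^2$. Moreover, the proportion of pairs not contained in $A_i$ is at most $2(1-a_i)$, and each such pair has $(g'(u)-g'(v))^2\leq n^2$. Hence
\[
\Var_{A_i}g'\geq\Delta_i^2/8-2(1-a_i)n^2.
\]
The functions $f:=(g'-\min g')/\Lambda$ and $\ell:=\mathbf 1_{A_i}/\Lambda$ form a layout of price zero relative to $A_i$ and $\Lambda$. Since $\sum_i\spr_\Lambda(T_i,A_i)\leq\frac19$, we obtain $\Delta^2\leq(1+16s)\Lambda^2$, and so $n+\Delta\leq8e^s\Lambda$.

If $\lambda\geq n$, then $a_1\cdots a_d/\lambda\leq e^{-s}/\Lambda$. If $\lambda<n$, say $n_1=n$. Lemma~\ref{lem:tensor}(a) applied to $T_1$ alone gives $a_1\leq18\lambda/n$, and so $a_1\cdots a_d/\lambda\leq18e^{1-s}/\Lambda$. In both cases $|A_1|\cdots|A_d|/\lambda=O(n_1\cdots n_d/(n+\Delta))$.
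\end{proof}

Suppose that each of the $d$ trees has $n\geq2$ vertices. Taking $\lambda=n$ shows that $\Phi\geq n^{d-1}$. A tree decomposition of one factor yields one of the strong product with bags of size at most $2n^{d-1}$. So $\Phi$ and $\bn(T_1\boxtimes\cdots\boxtimes T_d)$ are both $\Theta(n^{d-1})$, whatever the trees. On the other hand, Corollary~\ref{cor:trees} gives
\[
\bn(P_n\cp\cdots\cp P_n)=\Theta\Bigl(\frac{n^{d-1}}{\sqrt d}\Bigr)
\qquad\text{and}\qquad
\bn(K_{1,n-1}\cp\cdots\cp K_{1,n-1})=\Theta\Bigl(\frac{n^d}{n+\sqrt d}\Bigr).
\]
For $n=2$, this is the estimate of Chandran and Kavitha \cite{CK} for the hypercube. Paths show that the factor $\sqrt d$ in Theorem~\ref{thm:strong} is necessary. Stars with $n\geq\sqrt d$ show that it is sometimes absent.

Highly connected factors provide another example. If $G_i$ is $k_i$-connected with $n_i$ vertices, where $1\leq k_i<n_i$, then $V(G_i)$ is $(n_i/k_i)$-well-linked. By Lemma~\ref{lem:mixed},
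\[
\bn(G_1\cp\cdots\cp G_d)\geq\frac{n_1\cdots n_d}{135\sqrt{(n_1/k_1)^2+\dots+(n_d/k_d)^2}}.
\]
Up to the constant, this extends the bound of \cite{Wood} to any number of factors. It is tight, up to an absolute constant, when $k_i$ divides $n_i$ and $G_i$ is the $k_i$-th power of $P_{n_i}$. To see this, split each $G_i$ into consecutive blocks of $k_i$ vertices. Take a tree decomposition of $P_{n_1/k_1}\cp\cdots\cp P_{n_d/k_d}$ from Corollary~\ref{cor:trees}, and replace each vertex by the corresponding product of blocks.

We have not optimised the constants, and for two factors the bounds in \cite{Wood,Kaul} have much better constants than ours. It would be interesting to find the least $c$ such that $\bn(G\boxtimes H)\leq c\,\bn(G\cp H)$ for all graphs $G$ and $H$. Since $K_n\cp K_n$ has treewidth $(\frac12+o(1))n^2$ \cite{Lucena}, complete graphs and Theorem~\ref{thm:strong} show that
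\[
2\leq c\leq4860\sqrt2.
\]

\end{document}
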